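\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}

\begin{document}

\title[The polytope model of type A KR-crystals via rowmotion]
{The polytope model of affine type A Kirillov-Reshetikhin crystals via rowmotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kus equipped the integral points of the Feigin-Fourier-Littelmann polytope of a
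rectangular weight with Kashiwara operators and an algorithmic promotion operator,
and proved that the result is a Kirillov-Reshetikhin crystal of type $A_n^{(1)}$.
We give a short proof of this theorem. The algorithm turns out to compute
piecewise-linear rowmotion, and a single lemma on three integer vectors shows that
rowmotion shifts every Kashiwara operator to the next one. Iterating rowmotion then
gives an explicit isomorphism with the crystal of rectangular tableaux.
\end{abstract}
\maketitle \thispagestyle{empty}

\section{Introduction}

The Kirillov-Reshetikhin crystals $KR^{m,i}$ of type $A_n^{(1)}$ were constructed in
\cite{KKMMNN92}. Shimozono \cite{S02} described them as follows. The underlying
classical crystal is $B(m\omega_i)$, the set of semistandard tableaux with $i$ rows of
length $m$, and the operators for the node $0$ are the conjugates of those for the
node $1$ by Sch\"utzenberger's promotion.

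A second model lives on the set $B^{m,i}$ of integral points of a polytope from
\cite{FFL11}. Kus \cite{Kus13} defined a classical crystal structure on $B^{m,i}$, and
a map $pr$ given by an algorithm in $i$ steps. His main results, which we prove again
here for all $m\geq1$ and $1\le i\le n$, are the following.

\begin{thmA}
{\it There is an isomorphism of $A_n$-crystals $B^{m,i}\cong B(m\omega_i)$.}
\end{thmA}

\begin{thmB}
{\it The map $pr$ is a bijection of $B^{m,i}$ and corresponds to Sch\"utzenberger's
promotion. With $\te_0=pr^{-1}\circ\te_1\circ pr$ and $\tf_0=pr^{-1}\circ\tf_1\circ pr$,
the crystal $B^{m,i}$ is isomorphic to $KR^{m,i}$.}
\end{thmB}

In \cite{Kus13} the first theorem is obtained from Nakajima monomials and the
Stembridge axioms, and the second from a long case analysis of the algorithm. There are
other routes to the affine crystal, which do not treat the map $pr$. Kwon \cite{Kw13}
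realized $KR^{m,i}$ on the same matrices, using the crystal properties of two RSK maps
and a uniqueness theorem for regular affine crystals. Jang and Scrimshaw \cite{JS26}
extended that model to all special nodes by means of PBW crystals and a reconstruction
theorem. Building on \cite{Kus13}, Kus \cite{Kus16} showed that $\te_0$ and $\tf_0$
change only a corner entry, as they do in Kwon's model. Biswas and Habib \cite{BH25}
computed the isomorphism from Kus's model to tableaux for $i\le2$ and $i\ge n-1$.

Our proof treats promotion first. We define a bijection $\rho$ of $B^{m,i}$ by a one-line
formula and show that it shifts the index of each Kashiwara operator by one. The heart
of this step is Lemma~\ref{key}. Theorem A is then a consequence: after we append $i$
zero rows, $\rho^i$ turns all classical operators into operators acting on rows, and
these are given by the tensor product rule. This yields the isomorphism explicitly for
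every $i$. For Theorem B it remains to check that $pr=\rho$. We use neither RSK nor any
local characterization of crystals, and no result of \cite{Kus13}. The only external
inputs are standard facts on tensor products and Shimozono's description of
$KR^{m,i}$; they are stated in Section~\ref{quoted}.

The map $\rho$ is not new. It is the piecewise-linear rowmotion of Einstein and Propp
\cite{EP13}, carried to the chain polytope by Stanley's transfer map \cite{St86} as in
\cite{J19}. Rowmotion on a rectangle is known to be conjugate to promotion of
tableaux, see \cite{EP13,H20}. Joseph and Roby \cite{JR21} proved that it rotates the
vector which we call the content. Johnson and Liu \cite{JL22a,JL22b} expressed RSK
through rowmotion and proved a chain shifting lemma, which for interior columns
contains the numerical assertion of Lemma~\ref{key}. What we add is the effect of
$\rho$ on the operators themselves, the deduction of Theorem A from it, and the
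equality $pr=\rho$. We have not found these in the literature.

Section~\ref{sec2} contains the notation and the quoted results, and
Section~\ref{sec3} the crystal structure. Rowmotion is studied in Section~\ref{sec4}.
Theorem A is proved in Section~\ref{sec5} and Theorem B in Section~\ref{sec6}.

\section{Notation and main definitions}\label{sec2}

Fix $m\ge1$ and $1\le i\le n$, and put $k=n+1-i$. The classical nodes are $1,\dots,n$,
and affine nodes are read modulo $n+1$. The sum of the entries of a vector $a$ is
denoted by $|a|$. A crystal is \emph{semiregular} if $\epsilon_l$ and $\varphi_l$ count
how often $\te_l$ and $\tf_l$ can be applied.

\subsection{The polytope \texorpdfstring{$B^{m,i}$}{B}}
We consider matrices $A=(a_{p,t})$ with columns $1\le p\le i$ and rows $1\le t\le k$.
Our row $t$ has the number $i+t-1$ in \cite{Kus13}. We write $\ba_p$ for column $p$ and
$\ba^t$ for row $t$. A \emph{path} is a sequence of positions with steps
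$(p,t)\to(p+1,t)$ or $(p,t)\to(p,t+1)$. It is a \emph{Dyck path} if it leads from
$(1,1)$ to $(i,k)$.

\begin{defn}
The set $B^{m,i}=B^{m,i}_n$ consists of the matrices of non-negative integers whose
sum along each Dyck path is at most $m$. The \emph{content} of $A\in B^{m,i}$ is
\[
c(A)=(c_1,\dots,c_{n+1})=(m-|\ba_1|,\dots,m-|\ba_i|,\ |\ba^1|,\dots,|\ba^k|).
\]
Its class modulo $(1,\dots,1)$ is the weight
$\wt(A)=m\omega_i-\sum_{p,t} a_{p,t}(\alpha_p+\dots+\alpha_{i+t-1})$.
\end{defn}

Note that $|c(A)|=mi$. The \emph{half-turn} $(p,t)\mapsto(i+1-p,k+1-t)$ preserves
$B^{m,i}$, and transposition is a bijection $B^{m,i}\to B^{m,k}$.

\subsection{Tensor products and tableaux}\label{quoted}
For $a,b\in\Z^r$ and $1\le t\le r$ put
\[
h_t(a,b)=(a_1+\dots+a_t)-(b_1+\dots+b_{t-1}).
\]
Tableaux have entries in $\{1,\dots,n+1\}$, and the content of a tableau lists the
multiplicities of these letters. We use three known results. For the first two see
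\cite{KN94} and \cite[Chapters 4 and 7]{HK02}; the third is in \cite{S02}.

\begin{enumerate}
\item[(T1)] A tensor product of semiregular crystals is semiregular. If the $t$-th
factor of an element has $\epsilon_l=a_t$ and $\varphi_l=b_t$, then the element has
$\epsilon_l=\max_t h_t(a,b)$. The operator $\te_l$ acts on the first factor where this
maximum is attained, and $\tf_l$ on the last.

\item[(T2)] The crystal $B(m\omega_1)$ consists of the one-row tableaux of length $m$,
where $\tf_l$ changes one letter $l$ to $l+1$. Each connected component of
$B(m\omega_1)^{\otimes i}$ is isomorphic to some $B(\lambda)$. Exactly one has
$\lambda=m\omega_i$. It consists of the $R_1\otimes\dots\otimes R_i$ such that
$R_1,\dots,R_i$ are the rows, from top to bottom, of a semistandard tableau. We identify
it with $B(m\omega_i)$.

\item[(T3)] Sch\"utzenberger's promotion $\partial$ is a bijection of $B(m\omega_i)$. It
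changes the content $(c_1,\dots,c_{n+1})$ to $(c_{n+1},c_1,\dots,c_n)$ and satisfies
$\partial\te_l=\te_{l+1}\partial$, $\partial\tf_l=\tf_{l+1}\partial$ for $1\le l<n$.
The operators $\te_0=\partial^{-1}\te_1\partial$ and $\tf_0=\partial^{-1}\tf_1\partial$
make $B(m\omega_i)$ into the crystal $KR^{m,i}$.
\end{enumerate}

\section{Crystal structure on \texorpdfstring{$B^{m,i}$}{B}}\label{sec3}

For $a,b\in\Z^r$ let
\[
\epsilon(a,b)=\max_t h_t(a,b),\qquad \varphi(a,b)=\epsilon(a,b)+|b|-|a|.
\]
If $\epsilon(a,b)>0$, the operator $E$ moves one unit from $a_t$ to $b_t$, where $t$ is
the first maximizer of $h_t(a,b)$. If $\varphi(a,b)>0$, the operator $F$ moves one unit
from $b_t$ to $a_t$, where $t$ is the last maximizer. In all other cases the result is
$0$.

\begin{defn}
Let $A\in B^{m,i}$.
\begin{itemize}
\item For $1\le l<i$, the maps $\te_l,\tf_l,\epsilon_l,\varphi_l$ are
$E,F,\epsilon,\varphi$ applied to the columns $(\ba_l,\ba_{l+1})$.
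\item For $l=i+t$ with $1\le t<k$, the maps $\tf_l,\te_l,\varphi_l,\epsilon_l$ are
$E,F,\epsilon,\varphi$ applied to the rows $(\ba^t,\ba^{t+1})$.
\item We put $\epsilon_i(A)=a_{i,1}$, and $\varphi_i(A)$ is $m$ minus the sum along the
unique Dyck path through $(i,1)$. The operator $\tf_i$ raises $a_{i,1}$ by one, and
$\te_i$ lowers it by one.
\item We put $\varphi_0(A)=a_{1,k}$, and $\epsilon_0(A)$ is $m$ minus the sum along the
unique Dyck path through $(1,k)$. The operator $\te_0$ raises $a_{1,k}$ by one, and
$\tf_0$ lowers it by one.
\end{itemize}
It is understood that $\te_lA=0$ if $\epsilon_l(A)=0$, and $\tf_lA=0$ if
$\varphi_l(A)=0$.
\end{defn}

For $l\neq0$ this is the definition in \cite[Section 3]{Kus13}, where the function being
maximized is $h_t(a,b)+|b|$. For $l=0$ we have taken the corner operators of
\cite{Kw13,Kus16}. We will prove that they agree with the operators in Theorem B. The
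following lemma goes back to \cite{Kus13}, as does the rerouting argument in its proof.

\begin{lem}\label{crystal}
These maps make $B^{m,i}$ a semiregular crystal.
\end{lem}

\begin{proof}
By inspection, $\varphi_l-\epsilon_l=c_l-c_{l+1}$, and $\tf_l$ moves one unit of content
from $c_l$ to $c_{l+1}$. The remaining axioms are clear for $l=0,i$. On non-negative
vectors, (T1) identifies $E$ and $F$ with the operators of a tensor product of
$\mathfrak{sl}_2$-strings, whose $t$-th factor has $\epsilon=a_t$ and $\varphi=b_t$. So
they preserve non-negativity, are mutually inverse, and have string lengths $\epsilon$
and $\varphi$.

It remains to see that they respect the bound $m$. By the half-turn and transposition,
it suffices to consider $E$ acting on the columns $l,l+1$, say in row $r$. The sum along
a Dyck path grows only if the path enters column $l+1$ in a row $t<r$ and passes through
$(l+1,r)$. If we reroute it to enter that column in row $r$, its sum in $A$ grows by
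$h_r-h_t\ge1$. Hence its original sum in $A$ was at most $m-1$.
\end{proof}

\begin{lem}\label{highest}
If $\te_lA=0$ for $1\le l<n$, then all entries of $A$ other than $a_{i,k}$ vanish. If
also $\te_nA=0$, then $A$ is the zero matrix.
\end{lem}

\begin{proof}
Suppose that $A$ has a non-zero row, and let $t$ be the first one. For $p<i$ we have
$a_{p,t}=h_t(\ba_p,\ba_{p+1})\le\epsilon_p(A)=0$. Therefore
$\epsilon_{i+t-1}(A)=a_{i,t}>0$, which forces $t=k$ and $\te_nA\ne0$.
\end{proof}

\section{Rowmotion and the Kashiwara operators}\label{sec4}

\subsection{Rowmotion}
For $x,y\in\Z^k$ define $\nabla(x,y),\Delta(x,y)\in\Z^k$ by
\[
\nabla(x,y)_t=x_t-\max(x_{t+1},y_t),\qquad
\Delta(x,y)_t=\min(x_t,y_{t-1})-y_t,
\]
where $x_{k+1}$ is omitted from the maximum and $y_0$ from the minimum.

For $A\in B^{m,i}$ let $g_{p,t}$ be the largest sum along a path from $(p,t)$ to
$(i,k)$. We call $g$ the \emph{array} of $A$. Denote its columns by $\bg_1,\dots,\bg_i$,
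and put $\bg_0=(m,\dots,m)$ and $\bg_{i+1}=(0,\dots,0)$. Considering the first step of
a path, we get
\begin{equation}\label{transfer}
\ba_p=\nabla(\bg_p,\bg_{p+1})\qquad(1\le p\le i).
\end{equation}
Conversely, these equations determine $g$ recursively from $A$. Thus $A\mapsto g$ is a
bijection from $B^{m,i}$ to the set of arrays with entries in $\{0,\dots,m\}$ that
weakly decrease along rows and columns. Its inverse is the transfer map of \cite{St86}.

\begin{defn}
The \emph{rowmotion} of $A$ is the matrix $A'=\rho(A)$ with columns
\begin{equation}\label{rho}
\ba'_{p}=\Delta(\bg_{p-1},\bg_{p})\qquad(1\le p\le i).
\end{equation}
In other words, $a'_{p,t}=\min(g_{p-1,t},g_{p,t-1})-g_{p,t}$, where $g_{0,t}=g_{p,0}=m$.
\end{defn}

By \eqref{transfer}, the half-turn of $A'$ is the element of $B^{m,i}$ whose array is
the half-turn of $(m-g_{p,t})$. Hence $\rho$ is a bijection of $B^{m,i}$. The last
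formula in the definition shows that $\rho$ commutes with transposition.

\subsection{The shift of the operators}
Changing one column of $g$ affects two adjacent columns of $A$ and two adjacent columns
of $\rho(A)$. The next lemma says that one such change performs $E$ on both pairs.

\begin{lem}\label{key}
Fix $x,z\in\Z^k$, and for $y\in\Z^k$ put
\[
P(y)=\big(\nabla(x,y),\nabla(y,z)\big),\qquad P'(y)=\big(\Delta(x,y),\Delta(y,z)\big).
\]
Then $\epsilon(P(y))=\epsilon(P'(y))$. If this number is positive, there is
$\bar y\in\Z^k$ with $EP(y)=P(\bar y)$ and $EP'(y)=P'(\bar y)$.
\end{lem}

\begin{proof}
Write $P(y)=(a,b)$, $P'(y)=(a',b')$ and $\xi^\pm=\max(\pm\xi,0)$. Put $x_{k+1}=-\infty$
and $z_0=+\infty$, and let
\[
u_t=y_t-x_{t+1},\qquad v_t=z_{t-1}-y_t\qquad(1\le t\le k).
\]
Define $w_1=x_1-y_1$ and $w_{t+1}=w_t+v_{t+1}^+-u_t^+$ for $1\le t<k$. Then
\begin{equation}\label{hw}
h_t(a,b)=w_t-u_t^-,\qquad h_t(a',b')=w_t-v_t^-.
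\end{equation}
Indeed, this holds for $t=1$, and the two sides have the same increments:
\begin{align*}
a_{t+1}-b_t&=(x_{t+1}-y_{t+1}-u_{t+1}^-)-(y_t-y_{t+1}-v_{t+1}^+)
  =v_{t+1}^+-u_t-u_{t+1}^-,\\
a'_{t+1}-b'_t&=(y_t-y_{t+1}-u_t^+)-(y_t-z_t-v_t^-)=v_{t+1}-u_t^++v_t^-.
\end{align*}

Let $s$ be the first maximizer of $w$. Then $v_s>0$, since either $s=1$ or
$w_s>w_{s-1}$. Let $r\ge s$ be minimal with $u_r\ge0$; it exists because $u_k=+\infty$.
For $s\le t<r$ we have $w_{t+1}=w_t+v_{t+1}^+$. The maximality of $w_s$ thus gives
$w_s=\dots=w_r$, and the signs are
\begin{equation}\label{signs}
u_s,\dots,u_{r-1}<0\le u_r,\qquad v_s>0\ge v_{s+1},\dots,v_r.
\end{equation}
By \eqref{hw}, both $h(a,b)$ and $h(a',b')$ have maximum $w_s$. The former first attains
it at $r$, the latter at $s$.

Let $\bar y$ be obtained by adding $1$ to $y_s,\dots,y_r$. By \eqref{signs}, each
quantity below increases by $1$ for the indicated $t$ and is otherwise unchanged:
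\[
\begin{array}{ll@{\qquad\quad}ll}
\max(x_{t+1},y_t):& t=r, & \max(y_t,z_{t-1}):& s<t\le r,\\[2pt]
\min(x_{t+1},y_t):& s\le t<r, & \min(y_t,z_{t-1}):& t=s.
\end{array}
\]
Substituting into $\nabla$ and $\Delta$, we find that $a_r$ and $a'_s$ decrease by $1$,
that $b_r$ and $b'_s$ increase by $1$, and that nothing else changes. If $w_s>0$, this
is the action of $E$ on both pairs.
\end{proof}

\begin{prop}\label{shift}
For all $l\in\Z/(n+1)\Z$ we have $\rho\,\te_l=\te_{l+1}\rho$ and
$\rho\,\tf_l=\tf_{l+1}\rho$. If $c(A)=(c_1,\dots,c_{n+1})$, then
$c(\rho(A))=(c_{n+1},c_1,\dots,c_n)$.
\end{prop}

\begin{proof}
Let $A'=\rho(A)$. Extend \eqref{transfer} and \eqref{rho} by the auxiliary columns
\[
\ba_0=\nabla(\bg_0,\bg_1)=(0,\dots,0,m-g_{1,k}),\qquad
\ba'_{i+1}=\Delta(\bg_i,\bg_{i+1})=(g_{i,1},0,\dots,0).
\]
For the pair $(\ba_0,\ba_1)$ we have $h_k=\epsilon_0(A)\geq0$, and $h_t\le0$ for $t<k$.
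For the pair $(\ba'_i,\ba'_{i+1})$ we have $h_1=\epsilon_i(A')$, and $h_t\le h_1$ for
all $t$ because $a'_{i,s}\le g_{i,s-1}-g_{i,s}$ for $s\geq2$. So $\epsilon_0,\te_0$ on $A$
and $\epsilon_i,\te_i$ on $A'$ are also given by $\epsilon,E$ on two adjacent columns,
the auxiliary column being discarded afterwards.

For $0\le l<i$ apply Lemma~\ref{key} to $(x,y,z)=(\bg_l,\bg_{l+1},\bg_{l+2})$. Here
$P(y)=(\ba_l,\ba_{l+1})$ and $P'(y)=(\ba'_{l+1},\ba'_{l+2})$, so
$\epsilon_l(A)=\epsilon_{l+1}(A')$. If this number is positive, replace $\bg_{l+1}$ by
$\bar y$. The result satisfies \eqref{transfer} for $\te_lA$, so it is the array of
$\te_lA$, and \eqref{rho} gives $\rho(\te_lA)=\te_{l+1}A'$. Thus
$\rho\,\te_l=\te_{l+1}\rho$ for $0\le l<i$.

For $0\le t\le k$, transposition turns $\tf_{i+t}$ on $B^{m,i}$ into $\te_t$ on
$B^{m,k}$. The case just proved therefore gives $\rho\,\tf_l=\tf_{l+1}\rho$ for
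$i\le l\le n$. For each $l$ the two asserted identities are equivalent, because $\rho$
is bijective and the operators $\te_l,\tf_l$ are mutually inverse.

By semiregularity, $\rho$ now shifts the numbers $\varphi_l-\epsilon_l=c_l-c_{l+1}$
cyclically. Together with $|c|=mi$ they determine the content.
\end{proof}

\section{Isomorphism of classical crystals}\label{sec5}

Let $\iota:B^{m,i}_n\to B^{m,i}_{n+i}$ append $i$ zero rows at the bottom. For
$A\in B^{m,i}_n$ put
\[
D=(d_{p,t})=\rho^i(\iota A),
\]
where $\rho$ is the rowmotion of $B^{m,i}_{n+i}$. This matrix has $n+1$ rows. Let $R_j$
be the one-row tableau that contains each letter $t$ exactly $d_{i+1-j,t}$ times, and set
$\Phi(A)=R_1\otimes\dots\otimes R_i$. The following is an explicit form of Theorem A.

\begin{thm}\label{classical}
The map $\Phi$ is a content preserving isomorphism of $A_n$-crystals
$B^{m,i}\to B(m\omega_i)$.
\end{thm}

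\begin{proof}
We have $c(\iota A)=(c(A),0,\dots,0)$ with $i$ zeros, so $c(D)=(0,\dots,0,c(A))$ by
Proposition~\ref{shift}. This says that each $R_j$ has length $m$ and that $\Phi(A)$
has content $c(A)$. Hence $\Phi$ is a content preserving injection into
$B(m\omega_1)^{\otimes i}$.

Let $1\le l\le n$. The map $\iota$ commutes with $\te_l$ and $\tf_l$. This is clear for
$l\ge i$, and for $l<i$ the new rows only add trivial factors to the tensor product of
strings. By Proposition~\ref{shift}, $\rho^i$ carries these operators to
$\te_{i+l},\tf_{i+l}$, which act as $F,E$ on the rows $a,b$ of $D$ with numbers $l,l+1$.
The factor $R_{i+1-p}$ has $\varphi_l=a_p$ and $\epsilon_l=b_p$. At this factor, the
quantity maximized in (T1) is
\[
\sum_{q\ge p}b_q-\sum_{q>p}a_q=h_p(a,b)+|b|-|a|.
\]
As the factors are ordered by decreasing $p$, the operators $\te_l,\tf_l$ of the tensor
product are also $F,E$. So $\Phi$ commutes with $\te_l$ and $\tf_l$.

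The image of $\Phi$ is therefore a union of connected components. By
Lemma~\ref{highest} it contains only one highest weight element, and its weight is
$m\omega_i$. By (T2) the image is $B(m\omega_i)$.
\end{proof}

\section{The promotion operator}\label{sec6}

\subsection{The algorithm}
We recall the definition of $pr(A)$ from \cite[Section 6]{Kus13} in our numbering of the
rows. For a column $a$, let $a^{>t}$ be its part in the rows $t+1,\dots,k$, which keep
their numbers. Start with $b=\ba_i$. For $p=i-1,\dots,1$ put $a=\ba_p$ and do the
following.
\begin{enumerate}
\item Let $l_0=0$, and let $l_j$ be the first maximizer of
$h(a^{>l_{j-1}},b^{>l_{j-1}})$, until the value $k$ is reached. Put
$L=\{l_0,l_1,\dots\}$, and $\delta_t=\epsilon(a^{>t},b^{>t})$ for $0\le t<k$.
\item Column $p+1$ of $pr(A)$ is the vector $b'$ given, for $0\le t<k$, by
$b'_{t+1}=\delta_t$ if $t\in L$ and $b'_{t+1}=b_t$ if $t\notin L$.
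\item Replace $b$ by $\hat b$, where $\hat b_k=a_k+b_k$ and, for $1\le t<k$,
$\hat b_t=a_t+b_t-\delta_t$ if $t\in L$ and $\hat b_t=a_t$ if $t\notin L$.
\end{enumerate}
Finally, the first column of $pr(A)$ is filled so that the rows have the sums
$m-|\ba_i|,|\ba^1|,\dots,|\ba^{k-1}|$. For $i=1$ only this final step is performed.

\begin{prop}\label{algo}
We have $pr=\rho$.
\end{prop}

\begin{proof}
At stage $p$ put $x=\bg_p$ and $y=\bg_{p+1}$, now with $x_{k+1}=y_{k+1}=0$. We show by
descending induction that $b_t=y_t-y_{t+1}$ for all $t$ at the start of this stage. This
is clear for $p=i-1$. Assume it for $p$. For $s>t$ we then have
\[
h_s(a^{>t},b^{>t})=a_{t+1}+\dots+a_s+y_s-y_{t+1},
\]
while the definition of $g$ gives
\[
x_{t+1}=\max_{s>t}\,(a_{t+1}+\dots+a_s+y_s).
\]
Hence $\delta_t=x_{t+1}-y_{t+1}$, and $l_j$ is the first maximizer of
$\eta_s=a_1+\dots+a_s+y_s$ among the $s>l_{j-1}$. So an index $1\le t<k$ lies in $L$ if
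and only if $\eta_t\ge\eta_s$ for all $s>t$, that is, if and only if $y_t\ge x_{t+1}$.
Step (2) now reads $b'=\Delta(x,y)$, which is column $p+1$ of $\rho(A)$. Step (3) gives
$\hat b_k=x_k$ and, for $t<k$,
\begin{align*}
\hat b_t=a_t+b_t-b'_{t+1}
&=x_t+y_t-\max(x_{t+1},y_t)-\min(x_{t+1},y_t)\\
&=x_t-x_{t+1}.
\end{align*}
This completes the induction. Thus $pr(A)$ and $\rho(A)$ agree outside the first column.
By Proposition~\ref{shift} they have the same row sums, so they are equal.
\end{proof}

\subsection{Proof of Theorem B}
We use the uniqueness argument for promotion operators, cf.\ \cite{BST10}. By
Proposition~\ref{shift}, Theorem~\ref{classical} and (T3), the bijection
\[
\sigma=\Phi^{-1}\partial^{-1}\Phi\rho
\]
of $B^{m,i}$ preserves the content and commutes with $\te_l,\tf_l$ for $1\le l<n$. It
therefore permutes the elements killed by $\te_1,\dots,\te_{n-1}$. By
Lemma~\ref{highest} such an element is determined by $c_{n+1}=a_{i,k}$, so $\sigma$
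fixes it. Every element of $B^{m,i}$ is obtained from one of these by applying operators
$\tf_1,\dots,\tf_{n-1}$. Hence $\sigma$ is the identity.

With Proposition~\ref{algo} we conclude that $pr$ is a bijection of $B^{m,i}$ and that
$\Phi\circ pr=\partial\circ\Phi$. So $\Phi$ carries $pr^{-1}\te_1pr$ and
$pr^{-1}\tf_1pr$ to $\partial^{-1}\te_1\partial$ and $\partial^{-1}\tf_1\partial$. By
(T3) it is an isomorphism of affine crystals $B^{m,i}\to KR^{m,i}$. Moreover, the case
$l=0$ of Proposition~\ref{shift} shows that $pr^{-1}\te_1pr$ and $pr^{-1}\tf_1pr$ are
the corner operators of Section~\ref{sec3}. \qed

\begin{ex}
Let $n=3$, $i=2$ and $m=3$. For
\[
A=\begin{pmatrix}1&1\\1&1\end{pmatrix}\quad\text{we find}\quad
g=\begin{pmatrix}3&2\\2&1\end{pmatrix},\qquad
A'=pr(A)=\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
Appending two zero rows and applying rowmotion twice gives
\[
\rho^2(\iota A)=\begin{pmatrix}0&1\\0&1\\1&1\\2&0\end{pmatrix},\qquad
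\rho^2(\iota A')=\begin{pmatrix}0&2\\1&0\\0&1\\2&0\end{pmatrix}.
\]
Reading the columns from right to left, we obtain
\[
\Phi(A)=\begin{array}{|c|c|c|}\hline1&2&3\\\hline3&4&4\\\hline\end{array}\,,\qquad
\Phi(A')=\begin{array}{|c|c|c|}\hline1&1&3\\\hline2&4&4\\\hline\end{array}\,,
\]
and the second tableau is the promotion of the first.
\end{ex}

\begin{thebibliography}{KKM$^+$92}

\bibitem[BH25]{BH25}
D.~Biswas and I.~Habib, \emph{On the polytope model and near end node isomorphisms of
type $A$ Kirillov--Reshetikhin crystals}, arXiv:2508.19796.

\bibitem[BST10]{BST10}
J.~Bandlow, A.~Schilling and N.~M.~Thi\'ery, \emph{On the uniqueness of promotion
operators on tensor products of type $A$ crystals}, J. Algebraic Combin. 31 (2010),
217--251.

\bibitem[EP13]{EP13}
D.~Einstein and J.~Propp, \emph{Combinatorial, piecewise-linear, and birational homomesy
for products of two chains}, arXiv:1310.5294.

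\bibitem[FFL11]{FFL11}
E.~Feigin, G.~Fourier and P.~Littelmann, \emph{PBW filtration and bases for irreducible
modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem[HK02]{HK02}
J.~Hong and S.-J.~Kang, \emph{Introduction to quantum groups and crystal bases}, Graduate
Studies in Mathematics 42, Amer. Math. Soc., 2002.

\bibitem[Hop19]{H20}
S.~Hopkins, \emph{Cyclic sieving for plane partitions and symmetry}, arXiv:1907.09337.

\bibitem[JL22a]{JL22a}
J.~Johnson and R.~I.~Liu, \emph{Birational rowmotion and the octahedron recurrence},
arXiv:2204.04255.

\bibitem[JL22b]{JL22b}
J.~Johnson and R.~I.~Liu, \emph{Piecewise-linear promotion and RSK in rectangles and moon
polyominoes}, arXiv:2210.04326.

\bibitem[Jos19]{J19}
M.~Joseph, \emph{Antichain toggling and rowmotion}, Electron. J. Combin. 26 (2019),
no.~1.

\bibitem[JR20]{JR21}
M.~Joseph and T.~Roby, \emph{A birational lifting of the Stanley--Thomas word on products
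of two chains}, arXiv:2001.03811.

\bibitem[JS26]{JS26}
I.-S.~Jang and T.~Scrimshaw, \emph{Special Kirillov--Reshetikhin crystals},
arXiv:2608.27949.

\bibitem[KKM$^+$92]{KKMMNN92}
S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki,
\emph{Perfect crystals of quantum affine Lie algebras}, Duke Math. J. 68 (1992),
499--607.

\bibitem[KN94]{KN94}
M.~Kashiwara and T.~Nakashima, \emph{Crystal graphs for representations of the
$q$-analogue of classical Lie algebras}, J. Algebra 165 (1994), 295--345.

\bibitem[Kus13]{Kus13}
D.~Kus, \emph{Realization of affine type $A$ Kirillov-Reshetikhin crystals via
polytopes}, J. Combin. Theory Ser. A 120 (2013), 2093--2117. Section numbers refer to
the September 2012 version of arXiv:1209.6019.

\bibitem[Kus16]{Kus16}
D.~Kus, \emph{Kirillov-Reshetikhin crystals, energy function and the combinatorial
$R$-matrix}, J. Algebraic Combin. 43 (2016), 45--74; arXiv:1309.6522.

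\bibitem[Kwo13]{Kw13}
J.-H.~Kwon, \emph{RSK correspondence and classically irreducible Kirillov-Reshetikhin
crystals}, J. Combin. Theory Ser. A 120 (2013), 433--452; arXiv:1110.2629.

\bibitem[Shi02]{S02}
M.~Shimozono, \emph{Affine type $A$ crystal structure on tensor products of rectangles,
Demazure characters, and nilpotent varieties}, J. Algebraic Combin. 15 (2002),
151--187.

\bibitem[Sta86]{St86}
R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986), 9--23.

\end{thebibliography}
\end{document}
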